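\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\PII}{${\rm P}_{\rm II}$}
\newcommand{\PIII}{${\rm P}_{\rm III}$}
\newcommand{\PIIIp}{${\rm P}_{\rm III'}$}
\newcommand{\PV}{${\rm P}_{\rm V}$}

\begin{document}

\title[Witte's Transformation for Painlev\'e's Third Transcendent]
{A Short Proof of Witte's Transformation for Painlev\'e's Third Transcendent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte found an algebraic canonical transformation between the \PIIIp\ systems
with parameters $(0,0)$ and $(-1,0)$. We prove it by factoring a difference
of two squares and recognising an exact differential. This one calculation
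gives the canonical property, the correspondence of solutions and the relation
between the Hamiltonians. The transformations to the other three neighbours of
the origin, and the product identity for the $\tau$-functions, follow from it
by changing the signs of two square roots and completing a square.
\end{abstract}

\maketitle

At special values of their parameters the Painlev\'e equations admit
transformations which are algebraic but not birational. The classical example
is Gambier's quadratic transformation of \PII\ \cite{Ga}. In 2002 Witte
\cite{Wi} found a counterpart of degree four for \PIIIp. It joins the origin of
the parameter plane to the point $(-1,0)$, and it leads to a factorisation of
the $\tau$-function at the origin into four others.

Three proofs are offered in \cite{Wi}. The first leaves to the reader a
substitution into the second-order equation. The second eliminates one
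canonical variable and then makes five changes of variable, passing through
\PV\ and several forms of \PIII. The third refers to the method of Fokas and
Ablowitz \cite{FA}. The Hamiltonians are then compared in a further
calculation. Tsuda, Okamoto and Sakai \cite{TOS} later classified such
\emph{folding transformations} as quotients of spaces of initial conditions.
In their setting Witte's transformation is the composite of two quadratic
foldings, through the equation of type $D_8$; see also \cite{BGS} for matrix
versions of the foldings.

In this note we compare the two action forms directly. We need no second-order
equation and no general transformation theory, and the relation between the
Hamiltonians comes out as the first half of the calculation. The three results
below are Witte's Proposition~1, Corollary~2 and Proposition~3, and only the
proofs are offered as new.

The ingredients also have a history. The work closest in method is Takasaki's
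\cite{Ta}, where each Painlev\'e system is put into Newtonian form by an
identity of one-forms, using a hyperbolic substitution for \PV\ and an
exponential one for \PIII. Our coordinate $x$ is a special case of both at
once, and this is what allows us to bypass the general reductions. The
hyperbolic substitution also occurs, in rational form, in Witte's second proof,
where it is credited to Painlev\'e.

We begin by fixing the conventions, which are those of \cite{Ok,Wi}. The
\PIIIp\ system $\{q,p;t,h\}$ with parameters ${\bf v}=(v_1,v_2)\in\C^2$ is
\begin{equation}\label{ham}
  q'=\frac{\partial h}{\partial p},\qquad p'=-\frac{\partial h}{\partial q},
  \qquad
  th=q^2p(p-1)+tp-v_1qp+\tfrac12(v_1+v_2)q ,
\end{equation}
and its $\tau$-function is defined, up to a constant factor, by
$h=d\log\tau/dt$. Solutions are considered locally in $t\neq0$. Identities
between them are checked at generic points and extended by analytic
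continuation.

For any Hamiltonian $h$, contracting the two-form $dp\wedge dq-dh\wedge dt$
with the tangent vector of a curve $(q(t),p(t),t)$ gives
\[
  (p'+h_q)(dq-q'dt)+(h_p-q')(dp-p'dt).
\]
The solutions are therefore exactly the curves tangent to the kernel of this
form. A change of coordinates which preserves the form up to a non-zero
constant factor is called \emph{canonical}. It carries solutions to solutions
in both directions.

\begin{proposition}\label{main}
Let $\{q,p;t,h\}$ be the \PIIIp\ system with ${\bf v}=(0,0)$ and let
$\{Q,P;T,H\}$ be the one with ${\bf v}=(-1,0)$. For any determination of
$\sqrt t$, $\sqrt p$ and $\sqrt{p-1}$, the transformation
\begin{equation}\label{direct}
\begin{split}
  T&=\frac t4,\qquad Q=\frac{i\sqrt t}{2}\left(\sqrt p+\sqrt{p-1}\right),\\
  P&=\frac{i}{\sqrt t}\,
     \frac{\frac12+q\sqrt p\sqrt{p-1}-i\sqrt t\sqrt p}{\sqrt p+\sqrt{p-1}}
\end{split}
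\end{equation}
is canonical, with
\begin{equation}\label{canon}
  dp\wedge dq-dh\wedge dt=4\,(dP\wedge dQ-dH\wedge dT),
\end{equation}
and it maps every solution of the first system to a solution of the second.
Its inverse is
\begin{equation}\label{inverse}
  t=4T,\qquad
  q=-2TQ\,\frac{2Q^2-4Q^2P-Q-2T}{(Q^2+T)(Q^2-T)},\qquad
  p=-\frac{(Q^2-T)^2}{4TQ^2},
\end{equation}
which maps every solution on which it is defined, that is, every solution with
$Q^4\not\equiv T^2$, to a solution of the first system.
\end{proposition}

\begin{proof}
Write
\[
  s=i\sqrt t,\qquad a=\sqrt p=\cosh x,\qquad b=\sqrt{p-1}=\sinh x,\qquad
  y=qab .
\]
Since $dp=2ab\,dx$, we have
\begin{equation}\label{theta}
  th=y^2+ta^2=:K,\qquad -q\,dp-h\,dt=-2y\,dx-K\,\frac{dt}{t}=:\theta .
\end{equation}
The transformation \eqref{direct} reads $2Q=se^x$, $2QP=sa-y-\frac12$. As
$s^2=-4T$, this gives
\begin{equation}\label{short}
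  Q-T/Q=sa,\qquad Q+T/Q=sb,\qquad y=Q-T/Q-2QP-\tfrac12 .
\end{equation}
By \eqref{ham}, $TH=QP\,(QP-Q+T/Q+1)-Q/2$. The product here is a difference
of two squares:
\begin{equation}\label{H}
\begin{split}
  4TH&=\left(sa-y-\tfrac12\right)\left(\tfrac32-y-sa\right)-s(a+b)\\
     &=\left(y-\tfrac12\right)^2-(sa-1)^2-s(a+b)
      =K-y+s(a-b)-\tfrac34 .
\end{split}
\end{equation}
Using $2\,dQ/Q=2\,dx+dt/t$ we obtain
\begin{equation}\label{oneform}
\begin{split}
  4(P\,dQ-H\,dT)
   &=\left(sa-y-\tfrac12\right)\Big(2\,dx+\frac{dt}{t}\Big)-4TH\,\frac{dt}{t}\\
   &=\theta+(2sa-1)\,dx+\left(sb+\tfrac14\right)\frac{dt}{t}\\
   &=\theta+d\left(2sb-x+\tfrac14\log t\right).
\end{split}
\end{equation}
The exterior derivatives of \eqref{theta} and \eqref{oneform} give
\eqref{canon}. Substituting \eqref{short} into $p=a^2$ and $q=y/(ab)$ gives
\eqref{inverse}.

The functions $(x,y,t)$ are local coordinates for the second system wherever
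$Q\ne0$, and for the first wherever $ab\neq0$. No solution has $Q\equiv0$,
since $dQ/dT=1$ at $Q=0$, and $ab\ne0$ is equivalent to $Q^4\neq T^2$ by
\eqref{short}. So the assertions about solutions follow, except for the images
of solutions with $p\equiv0$ or $p\equiv1$. Along these $x$ is constant and
$y=ab=0$. They therefore satisfy the Hamilton equations of $\theta$,
\begin{equation}\label{xy}
  tx'=-y,\qquad y'=ab,
\end{equation}
which by \eqref{oneform} are those of the second system.
\end{proof}

\begin{remark}
In the variable $r=2\sqrt t$ the system \eqref{xy} is the radial sinh-Gordon
equation $x_{rr}+x_r/r+\frac12\sinh2x=0$, whose connection with \PIII\ is
classical \cite{MTW}. Thus $p=\cosh^2x$ and $Q=\frac12se^x$ are two functions
of one sinh-Gordon solution. The degree four of the transformation is the
degree of $\cosh^2x$ as a rational function of $e^x$.
\end{remark}

\begin{remark}
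The restriction on the inverse cannot be removed. The solutions with
$p\equiv0$ and with $p\equiv1$ form two one-parameter families, governed by
the Riccati equations $tq'=t-q^2$ and $tq'=t+q^2$. The transformation
\eqref{direct} contracts them to the algebraic solutions $Q^2=T$ and $Q^2=-T$.
\end{remark}

We turn to the four neighbours of the origin, which are named in \cite{Wi} by
the points of the compass. It is more convenient to index them by pairs of
signs $\e=(\e_1,\e_2)$, setting
${\bf v}_\e=\frac12(-\e_1-\e_2,\ \e_1-\e_2)$:
\[
\begin{array}{c|cccc}
            & W      & S      & E     & N     \\ \hline
 \e         & (+,+)  & (-,+)  & (-,-) & (+,-) \\
 {\bf v}_\e & (-1,0) & (0,-1) & (1,0) & (0,1)
\end{array}
\]
Each neighbour is reached from its own branch of \eqref{direct}. We keep the
notation $s,a,b,y$ and put $z_\e=\frac12+\e_1\e_2y$.

\begin{corollary}\label{corners}
The formulae $T=t/4$ and
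\begin{equation}\label{four}
\begin{split}
  Q_\e&=\frac s2(\e_1a+\e_2b)
        \left[1+\frac{1-\e_2}{2(\e_1sa-z_\e)}
               -\frac{1-\e_1}{2(\e_2sb+z_\e)}\right],\\
  P_\e&=\frac{\e_1sa-z_\e}{s(\e_1a+\e_2b)}
\end{split}
\end{equation}
define a canonical transformation from the \PIIIp\ system with ${\bf v}=(0,0)$
to the \PIIIp\ system $\{Q_\e,P_\e;T,H_\e\}$ with ${\bf v}={\bf v}_\e$. It maps
every solution to a solution, and
\begin{equation}\label{He}
  4TH_\e=th-\tfrac14-\e_1\e_2\left(y+\tfrac12\right)+s(\e_1a-\e_2b).
\end{equation}
\end{corollary}

\begin{proof}
Completing the square in \eqref{ham} at ${\bf v}={\bf v}_\e$ gives
\begin{equation}\label{square}
  TH_\e=P(P-1)R^2+TP-\frac{P-1}{16P}-\frac{P}{16(P-1)}-\frac{\e_1\e_2}{8},
\end{equation}
where
\[
  P=P_\e,\qquad R=Q_\e+\frac{\e_2}{4P}+\frac{\e_1}{4(P-1)} .
\]
Since $dP\wedge dR=dP\wedge dQ_\e$ and only the constant term of
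\eqref{square} depends on $\e$, the four systems coincide in the coordinates
$(R,P)$. (This is the familiar reflection symmetry of \PIIIp\ \cite{Ok}.)
Hence the system $\{Q,P;T,H\}$ at $(-1,0)$ is carried canonically to the one at
${\bf v}_\e$ by
\begin{equation}\label{shift}
  Q_\e=Q+\frac{1-\e_2}{4P}+\frac{1-\e_1}{4(P-1)},\qquad P_\e=P,\qquad
  TH_\e=TH+\frac{1-\e_1\e_2}{8}.
\end{equation}
This map is defined along every solution, because
$T\,dP/dT=\frac12-P-2QP(P-1)$ rules out $P\equiv0$ and $P\equiv1$.

Now take for $(Q,P)$ the branch of \eqref{direct} in which $a,b$ are replaced
by $\e_1a,\e_2b$, and so $y$ by $\e_1\e_2y$. By \eqref{short} it satisfies
\[
  2Q=s(\e_1a+\e_2b),\qquad 2QP=\e_1sa-z_\e,\qquad 2Q(P-1)=-\e_2sb-z_\e .
\]
Then \eqref{shift} becomes \eqref{four}, and \eqref{H} becomes \eqref{He}.
\end{proof}

For $\e=S,E,N$ the formulae \eqref{four} are the three listed in
\cite[Corollary~2]{Wi}, as one sees on using $(a+b)(a-b)=1$. In the present
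form the additive and multiplicative identities are obtained by summing over
the signs.

\begin{proposition}\label{sums}
Along any solution with ${\bf v}=(0,0)$ and its four images \eqref{four},
\[
  \sum_\e TH_\e(T)=th(t)-\tfrac14,\qquad \sum_\e P_\e=4p ,
\]
and, for a suitable normalisation of the $\tau$-functions,
\[
  \tau(t)=T^{1/4}\,\tau_W(T)\,\tau_S(T)\,\tau_E(T)\,\tau_N(T).
\]
\end{proposition}

\begin{proof}
Each of $\e_1$, $\e_2$ and $\e_1\e_2$ sums to zero over the four values of
$\e$. The term of \eqref{He} free of these signs is $th-\frac14$, and that of
$P_\e=(\e_1a-\e_2b)(\e_1a-z_\e/s)$ is $a^2=p$. This proves the two sums. Since
$dT/T=dt/t$, the first of them integrates to the product formula.
\end{proof}

\end{document}
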